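\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ad}{\mathbin{\blacktriangleleft}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
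\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\begin{document}

\title{Quantum flag manifolds and degenerate quantized enveloping algebras via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\g$ be a complex semi-simple Lie algebra and $\SSS$ a set of simple roots. De Commer and Neshveyev proved that a degeneration $U_q(\g;\SSS)$ of $U_q(\g)$ maps equivariantly onto an extension of the quantum flag algebra $\Pol(\G_q/\K_{\SSS,q})$, and that its locally finite part maps onto $\Pol(\G_q/\K_{\SSS,q})$ itself. We give a simpler proof. By Schur's lemma, each defining relation of $U_q(\g;\SSS)$ can be tested on a single vector in Soibelman's representation. The same vector gives a bound on multiplicities which identifies the image of the locally finite part.
\end{abstract}

\noindent\emph{Keywords}: quantized enveloping algebras, quantum flag manifolds, Soibelman representations

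\noindent\emph{Mathematics subject classification}: 17B37; 20G42; 81R50

\section*{Introduction}

Let $\G/\K_\SSS$ be the flag manifold of a simply connected compact Lie group $\G$ determined by a set $\SSS$ of simple roots. Its big Schubert cell is an open symplectic leaf for the standard Poisson structure, and the quantum counterpart of this leaf is an irreducible representation of the algebra $\Pol(\G_q/\K_{\SSS,q})$, see \cite{Soi,SD}. De Commer and Neshveyev \cite[Theorem~2.8]{DN} showed that in this representation the action of $U_q(\g)$ on $\Pol(\G_q/\K_{\SSS,q})$ is implemented by a degenerate form $U_q(\g;\SSS)$ of $U_q(\g)$, and that $\Pol(\G_q/\K_{\SSS,q})$ is the image of the locally finite part of $U_q(\g;\SSS)$. A related description of quantum flag manifolds, based on modified Drinfeld doubles and universal $K$-matrices, was later given by De Commer and Matassa~\cite{DM}.

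The proof in \cite{DN} first analyzes the representation by means of Demazure modules. It then checks three families of relations separately, obtaining the last one up to an unknown constant. The longest step is the evaluation of this constant, by an explicit computation with the $R$-matrix followed by a reduction to the case where $\SSS$ has one element. The image is finally determined from two structure theorems: Stokman's theorem on generators of $\Pol(\G_q/\K_{\SSS,q})$ \cite{St}, and a degenerate version \cite[Proposition~3.2]{DeC} of the Joseph--Letzter description of the locally finite part \cite{JL}.

We prove the same theorem without Demazure modules, without the computation and the reduction, and without citing either structure theorem. The representation space is graded by the root lattice, with a one-dimensional top component $\C v$. Every defining relation of $U_q(\g;\SSS)$ gives an operator commuting with $\Pol(\G_q/\K_{\SSS,q})$, so by Schur's lemma it suffices to check that its expectation at $v$ vanishes. This is clear from the grading in all cases but one, and that case takes two applications of the Leibniz rule. The expectation at $v$ also shows that the image of $U_q(\g;\SSS)$ has no room for finite dimensional submodules beyond those of $\Pol(\G_q/\K_{\SSS,q})$. Apart from textbook material, we only assume the irreducibility theorem of Stokman and Dijkhuizen \cite{SD}, which is also an input in~\cite{DN}.

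Several ingredients come from earlier work. The computation in Lemma~\ref{LemInner} is that of \cite[Lemma~2.10]{DN}, and Schur's lemma is already applied to one of the relations in \cite[Lemma~2.14 and Corollary~2.15]{DN}. The coproduct identity for the degenerate relations underlies the cogroupoid of \cite{DeC}. The grading is familiar from the comparison of Soibelman's representations with PBW bases~\cite{KOY}. The first part of Lemma~\ref{LemGen} is Stokman's theorem, for which an algebraic proof was given in \cite{HK}; we derive it by a tensor product argument of the kind used for $\Pol(\G_q)$ in \cite[9.2.2]{Jo}. Bounding multiplicities by a highest weight matrix element is a standard device in work on Kostant's problem, see e.g.~\cite{KST}.

The \emph{first section} fixes conventions and lists the known results that we use. In the \emph{second section} we construct the extended algebra from the grading, state the theorem and prove it.

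\section{Preliminaries}

Our conventions are those of \cite{DN}. Let $\g$ be a complex semi-simple Lie algebra with simple roots $\Phi^+=\{\alpha_r\mid r\in I\}$ and fundamental weights $\omega_r$. The root and weight lattices are $Q$ and $P$, and $Q^+$ and $P^+$ are the $\Z_+$-spans of the $\alpha_r$ and of the $\omega_r$. The Weyl group $W$ has simple reflections $s_r$ and longest element $w_0$. The involution $\bar\lambda=-w_0\lambda$ permutes the simple roots and the fundamental weights. Fix a $W$-invariant scalar product and a number $0<q<1$, and put
\[
\alpha^\vee=\frac{2\alpha}{(\alpha,\alpha)},\qquad a_{rs}=(\alpha_r^\vee,\alpha_s),\qquad q_r=q^{(\alpha_r,\alpha_r)/2}.
\]

\subsection{Quantized enveloping algebras}

Let $\tilde U$ be the unital algebra with generators $L_\omega$ ($\omega\in P$) and $E_r,F_r$ ($r\in I$), subject only to $L_0=1$, $L_\omega L_\chi=L_{\omega+\chi}$ and
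\[
L_\omega E_r=q^{(\omega,\alpha_r)/2}E_rL_\omega,\qquad L_\omega F_r=q^{-(\omega,\alpha_r)/2}F_rL_\omega.
\]
It is graded by giving $L_\omega,E_r,F_r$ the weights $0,\alpha_r,-\alpha_r$. It is a Hopf $^*$-algebra in which the $L_\omega$ are self-adjoint and group-like, $E_r^*=F_r$, and
\begin{gather*}
\Delta(X)=X\otimes L_{\alpha_r}+L_{-\alpha_r}\otimes X\quad(X=E_r,F_r),\\
S(E_r)=-q_rE_r,\qquad S(F_r)=-q_r^{-1}F_r.
\end{gather*}
Consider the following elements of nonzero weight, where $r\ne s$ and the letter $X$ stands for $E$ or $F$:
\begin{equation}\label{EqRel}
[E_r,F_s],\qquad \sum_{k=0}^{1-a_{rs}}(-1)^k\begin{bmatrix}1-a_{rs}\\ k\end{bmatrix}_{q_r}X_r^kX_sX_r^{1-a_{rs}-k}.
\end{equation}
For $t\in\R$ put also
\[
C_r(t)=[E_r,F_r]-\frac{tL_{\alpha_r}^2-L_{\alpha_r}^{-2}}{q_r-q_r^{-1}}.
\]

\begin{Def}
The Hopf $^*$-algebra $U_q(\g)$ is the quotient of $\tilde U$ by the ideal generated by the elements \eqref{EqRel} and $C_r(1)$, $r\in I$. Its subalgebras $U_q(\bb^+)$ and $U_q(\bb^-)$ are generated by the $L_\omega$ together with the $E_r$, respectively the $F_r$.
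\end{Def}

Each element $y$ in \eqref{EqRel} satisfies in $\tilde U$ an identity
\begin{equation}\label{EqPrim}
\Delta(y)=y\otimes L_\beta+L_{-\beta}\otimes y',
\end{equation}
with $y'=y$ and $\beta=\alpha_r+\alpha_s$, respectively $\beta=(1-a_{rs})\alpha_r+\alpha_s$. These are the usual identities showing that $\Delta$ passes to $U_q(\g)$, see \cite[Chapter~4]{Ja} or \cite[Section~4]{JL}. The identity for $[E_r,F_s]$ holds for $r=s$ as well. It follows that \eqref{EqPrim} is also true for $y=C_r(t)$, with $y'=C_r(1)$ and $\beta=2\alpha_r$.

A unital homomorphism $\psi\colon\tilde U\to B$ makes an algebra $B$ into a right $\tilde U$-module algebra under the adjoint action $b\ad y=\psi(S(y_{(1)}))\,b\,\psi(y_{(2)})$, and we have
\begin{equation}\label{EqAd}
b\,\psi(y)=\psi(y_{(1)})(b\ad y_{(2)}).
\end{equation}
For $y$ as in \eqref{EqPrim}, multiplying on the right by $\psi(L_{-\beta})$ gives
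\begin{equation}\label{EqKey}
[\,b,\psi(yL_{-\beta})\,]=\psi(L_{-\beta})\,(b\ad y')\,\psi(L_{-\beta}).
\end{equation}

\subsection{Finite dimensional modules}

We refer to \cite{CP,NT} for the facts in this and the next subsection. A finite dimensional $U_q(\g)$-module $V$ is of \emph{type I} if it is spanned by weight vectors, that is, by vectors $\xi$ with $L_\omega\xi=q^{(\omega,\wt\xi)/2}\xi$ for some $\wt\xi\in P$. Such a module is completely reducible. We give it a scalar product, linear in the second variable, for which it is a $^*$-representation. The linear dual $V^*$ is regarded as a right module.

For $\lambda\in P^+$, let $V_\lambda$ be the irreducible module of highest weight $\lambda$. For $\mu\in W\lambda$ its weight space of weight $\mu$ is spanned by a unit vector $h_\mu$. We write $\ell_\lambda=h_{w_0\lambda}$ for the lowest weight vector, which has weight $-\bar\lambda$.

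For type I modules there is an intertwiner $\sigma\colon V\otimes V'\to V'\otimes V$, given by the $R$-matrix followed by the flip. We only use the triangular form of the $R$-matrix:
\begin{equation}\label{EqR}
\RR=\QQ\Big(1+\sum_{\beta\in Q^+\setminus\{0\}}\RR_\beta\Big),\qquad \QQ(\xi\otimes\eta)=q^{(\wt\xi,\wt\eta)}\xi\otimes\eta,
\end{equation}
where $\RR_\beta\in U_q(\bb^+)\otimes U_q(\bb^-)$ has legs of weights $\beta$ and $-\beta$.

The next lemma is standard, cf.~\cite[Section~23.3]{Lu}. We recall its proof, since for us $q$ is a number.

\begin{Lem}\label{LemTensor}
Let $\mu\in P^+$ and $n_r=(\mu,\alpha_r^\vee)$. The vector $h_\mu\otimes\ell_{\bar\mu}$ generates $V_\mu\otimes V_{\bar\mu}$, and its annihilator is the left ideal generated by the elements $L_\omega-1$, $E_r^{n_r+1}$ and $F_r^{n_r+1}$. The same holds for $\ell_{\bar\mu}\otimes h_\mu\in V_{\bar\mu}\otimes V_\mu$.
\end{Lem}

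\begin{proof}
Let $M^+$ and $M^-$ be the Verma modules of highest weight $\mu$ and of lowest weight $-\mu$, with generators $m^\pm$, and put $m=m^+\otimes m^-$. Let $x$ and $y$ be polynomials of fixed weight in the $E_r$ and in the $F_r$, respectively. Then $xym$ is a nonzero multiple of $ym^+\otimes xm^-$, modulo tensors whose second leg has smaller weight. Hence $m$ generates $M^+\otimes M^-$, and by the triangular decomposition its annihilator is generated by the $L_\omega-1$. The same computation shows that the tensor product of any highest weight module with any lowest weight module is generated by the product of the generators.

The kernels of $M^+\to V_\mu$ and $M^-\to V_{\bar\mu}$ are generated by the highest weight vectors $F_r^{n_r+1}m^+$ and the lowest weight vectors $E_r^{n_r+1}m^-$, respectively \cite[4.3.6]{Jo}. So the kernel of $M^+\otimes M^-\to V_\mu\otimes V_{\bar\mu}$ is generated by the vectors $F_r^{n_r+1}m^+\otimes m^-$ and $m^+\otimes E_r^{n_r+1}m^-$. These are nonzero multiples of $F_r^{n_r+1}m$ and $E_r^{n_r+1}m$. The other order of the factors is symmetric.
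\end{proof}

\subsection{Quantized function algebras}

The Hopf $^*$-algebra $\Pol(\G_q)\subseteq U_q(\g)^*$ is spanned by the matrix coefficients $U(\xi,\eta)=\langle\xi,\,\cdot\,\eta\rangle$ of type I modules. We have
\[
U(\xi,\eta)U(\xi',\eta')=U(\xi\otimes\xi',\eta\otimes\eta'),
\]
and $U(\xi,T\eta)=U(T^*\xi,\eta)$ for any intertwiner $T$. For an orthonormal basis $(\xi_j)$, the matrix $(U(\xi_i,\xi_j))$ is a unitary corepresentation. Adjoints of matrix coefficients of $V_\lambda$ are matrix coefficients of the conjugate module $V_{\bar\lambda}$, and in particular
\begin{equation}\label{EqStar}
U(h_\lambda,\ell_\lambda)^*\in\C^\times\, U(\ell_{\bar\lambda},h_{\bar\lambda}).
\end{equation}
The right action $U(\xi,\eta)\lhd y=U(y^*\xi,\eta)$ of $U_q(\g)$ satisfies
\begin{equation}\label{EqLeib}
(ab)\lhd y=(a\lhd y_{(1)})(b\lhd y_{(2)}),\qquad (a\lhd y)^*=a^*\lhd S(y)^*.
\end{equation}

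Let $h$ be a unit highest weight vector in the two-dimensional representation of $\SU_q(2)$. The $^*$-algebra $\Pol(\SU_q(2))$ is generated by $U(Fh,Fh)$ and $U(h,Fh)$, and it is represented on $\ell^2(\Z_+)$ by
\begin{equation}\label{EqSU}
U(Fh,Fh)e_n=(1-q^{2n})^{1/2}e_{n-1},\qquad U(h,Fh)e_n=q^ne_n.
\end{equation}
Composing with the restriction map $\Pol(\G_q)\to\Pol(\SU_{q_r}(2))$ attached to $\alpha_r$, we get a $^*$-representation $\theta_r$ of $\Pol(\G_q)$.

\subsection{Quantum flag manifolds}

For $\SSS\subseteq\Phi^+$, let $U_q(\kk_\SSS)$ be the Hopf $^*$-subalgebra of $U_q(\g)$ generated by all $L_\omega$ and by the $E_r,F_r$ with $\alpha_r\in\SSS$. Let $\pi_\SSS$ denote restriction of functionals to $U_q(\kk_\SSS)$, and let $\Inv_\SSS(V)$ be the space of $U_q(\kk_\SSS)$-invariant vectors in a module $V$. The quantum flag manifold is defined by the $^*$-algebra
\[
A=\Pol(\G_q/\K_{\SSS,q})=\{a\in\Pol(\G_q)\mid(\id\otimes\pi_\SSS)\Delta(a)=a\otimes1\}.
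\]
By the Peter--Weyl decomposition, $A$ is spanned by the $U(\xi,\eta)$ with $\eta$ invariant, and for each type I module $V$ we have an isomorphism
\begin{equation}\label{EqPW}
\Inv_\SSS(V)\cong\Hom_{U_q(\g)}(V^*,A),\qquad \eta\mapsto\big(\langle\xi,\cdot\,\rangle\mapsto U(\xi,\eta)\big).
\end{equation}
Let $A_\gamma$ be the span of the $U(\xi,\eta)$ with $\eta$ invariant and $\wt\xi=-\gamma$. This is a grading of $A$, with $A_\gamma^*=A_{-\gamma}$ and $A_\gamma\lhd E_r\subseteq A_{\gamma+\alpha_r}$.

Let $W_\SSS\subseteq W$ be generated by the reflections in the roots of $\SSS$, and let $w_{\SSS,0}$ be its longest element. The shortest element of $w_0W_\SSS$ is $w=w_0w_{\SSS,0}$. Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$, and let $\theta=\theta_w$ be the tensor product of the representations $\theta_{i_1},\dots,\theta_{i_N}$, formed with the iterated coproduct.

\begin{Theorem}[{\cite[Theorem~5.9]{SD}}]\label{TheoSD}
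The restriction of $\theta$ to $A$ is an irreducible $^*$-representation on the Hilbert space $\ell^2(\Z_+)^{\otimes N}$.
\end{Theorem}

\section{Relations in the extension of \texorpdfstring{$\Pol(\G_q/\K_{\SSS,q})$}{Pol(Gq/KS,q)}}

From now on $\SSS$ is fixed, and $A$, $w$ and $\theta$ are as above.

\subsection{Weights on the quantum big Schubert cell}

Put $w_j=s_{i_1}\cdots s_{i_j}$ for $j\ge1$. The roots $\beta_1=\alpha_{i_1}$ and $\beta_j=w_{j-1}\alpha_{i_j}$, $1<j\le N$, are the positive roots which $w^{-1}$ makes negative. Let $V_\SSS\subseteq\ell^2(\Z_+)^{\otimes N}$ be the linear span of the standard basis, graded by
\[
\wt(e_{n_1}\otimes\dots\otimes e_{n_N})=-(n_1\beta_1+\dots+n_N\beta_N).
\]
All weights lie in $-Q^+$, and the weight spaces are finite dimensional and mutually orthogonal. The space of weight zero is spanned by $v=e_0^{\otimes N}$. Define
\[
\varphi(T)=\langle v,Tv\rangle\quad(T\in\End(V_\SSS)),\qquad k_\lambda e=q^{(\lambda,\wt e)/2}e\quad(\lambda\in P),
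\]
where $e$ runs over the weight vectors. An operator $T$ on $V_\SSS$ is \emph{homogeneous of weight $\gamma$} if it shifts weights by $\gamma$. It then satisfies $k_\lambda T=q^{(\lambda,\gamma)/2}Tk_\lambda$, and it has an adjoint on $V_\SSS$, of weight $-\gamma$.

\begin{Lem}\label{LemWeight}
For weight vectors $\xi,\eta$ in a type I module, the operator $\theta(U(\xi,\eta))$ has weight $w(\wt\eta)-\wt\xi$. In particular, the operators in $\theta(A_\gamma)$ have weight $\gamma$.
\end{Lem}

\begin{proof}
If $\theta_r(U(\xi,\eta))\ne0$, then $s_r(\wt\eta)-\wt\xi=m\alpha_r$ for an integer $m$, and this operator maps each $e_n$ into $\C e_{n-m}$. Indeed, this is a statement about $\Pol(\SU_{q_r}(2))$, which is graded by the pairs $(\wt\xi,\wt\eta)$, and it holds for the generators \eqref{EqSU} and their adjoints.

Now $\theta(U(\xi,\eta))$ is a sum of operators $\bigotimes_j\theta_{i_j}(U(\xi_{j-1},\xi_j))$, where $\xi=\xi_0,\xi_1,\dots,\xi_N=\eta$ are weight vectors. A nonzero term lowers $n_j$ by $m_j$, where $m_j\alpha_{i_j}=s_{i_j}(\wt\xi_j)-\wt\xi_{j-1}$. With $\mu_0=\wt\xi$ and $\mu_j=w_j(\wt\xi_j)$ for $j\ge1$, this says that $m_j\beta_j=\mu_j-\mu_{j-1}$. So the term has weight $\mu_N-\mu_0$.
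\end{proof}

We will use Schur's lemma in the following form.

\begin{Lem}\label{LemSchur}
We have $\theta(A)v=V_\SSS$. A homogeneous operator $T$ commuting with $\theta(A)$ is equal to the scalar $\varphi(T)$.
\end{Lem}

\begin{proof}
The subspace $\theta(A)v$ is graded, and it is dense by Theorem~\ref{TheoSD}. It therefore contains every weight space. If $T$ has weight $0$, then $Tv=\varphi(T)v$, whence $T=\varphi(T)1$. If $T$ has weight $\gamma\ne0$, then one of $\pm\gamma$ lies outside $-Q^+$, so one of $T,T^*$ kills $v$. Both commute with $\theta(A)$, so $T=0$.
\end{proof}

For $\lambda\in P^+$, let $Z_\lambda=U_q(\kk_\SSS)\ell_\lambda\subseteq V_\lambda$. The set of weights of $Z_\lambda$ is $W_\SSS$-invariant and $w^{-1}\lambda=w_{\SSS,0}w_0\lambda$, so $h_{w^{-1}\lambda}\in Z_\lambda$. Note also that
\begin{equation}\label{EqLine}
Z_\lambda=\C\ell_\lambda\quad\text{if $\bar\lambda$ is orthogonal to $\SSS$.}
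\end{equation}
Choose an orthonormal basis $(\zeta_j)$ of $Z_\lambda$ consisting of weight vectors, and put
\[
p_\lambda=\sum_jU(h_\lambda,\zeta_j)U(h_\lambda,\zeta_j)^*.
\]
Since $Z_\lambda$ is a $U_q(\kk_\SSS)$-submodule, the matrix $(\pi_\SSS(U(\zeta_i,\zeta_j)))$ is unitary, and hence $p_\lambda\in A_0$.

\begin{Prop}\label{PropK}
Let $\lambda\in P^+$. Then
\begin{enumerate}
\item[{\rm 1)}] $ap_\lambda=q^{2(\lambda,\gamma)}p_\lambda a$ for all $a\in A_\gamma$;
\item[{\rm 2)}] $\theta(U(h_\lambda,h_{w^{-1}\lambda}))$ equals $k_{-2\lambda}$ up to a scalar of modulus one, and $\theta(p_\lambda)=k_{-4\lambda}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $z=U(h_\lambda,\zeta)$ for a weight vector $\zeta\in Z_\lambda$, and let $a=U(\xi,\eta)$ with $\eta$ invariant and $\wt\xi=-\gamma$. Every term $\RR_\beta$ in \eqref{EqR} kills $\eta\otimes\zeta$. Indeed, if $\beta$ lies in the span of $\SSS$, then the first leg kills $\eta$. Otherwise the second leg kills $\zeta$, because $\wt\zeta-\beta\notin w_0\lambda+Q^+$. Every $\RR_\beta^*$ kills $\xi\otimes h_\lambda$, as its second leg raises weights. Thus
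\[
\sigma(\eta\otimes\zeta)=\zeta\otimes\eta,\qquad \sigma^*(h_\lambda\otimes\xi)=q^{-(\lambda,\gamma)}\xi\otimes h_\lambda,
\]
and consequently
\begin{equation}\label{EqZ}
za=q^{-(\lambda,\gamma)}az\quad\text{for all }a\in A_\gamma.
\end{equation}
Applying this to $a^*$ and taking adjoints, we see that $z^*$ satisfies \eqref{EqZ} too. This proves (1).

By \eqref{EqZ}, the operator $k_{2\lambda}\theta(z)$ commutes with $\theta(A)$, so it is a scalar. Its weight is $w(\wt\zeta)-\lambda$, so it vanishes unless $\zeta\in\C h_{w^{-1}\lambda}$. It remains to show that the scalar $c$ obtained for $\zeta=h_{w^{-1}\lambda}$ has modulus one. For an orthonormal basis $(\xi_j)$ of weight vectors in $V_\lambda$, unitarity gives
\[
\sum_j\|\theta(U(h_\lambda,\xi_j))^*v\|^2=1.
\]
The $j$-th vector in this sum has weight $\lambda-w(\wt\xi_j)\in Q^+$, so it vanishes unless $\wt\xi_j=w^{-1}\lambda$. The sum therefore equals $|c|^2$.
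\end{proof}

In \cite{DN}, the operator $k_{-\lambda}$ for $\lambda\in P^+$ is defined as the positive fourth root of $\theta(U(h_\lambda,h_{w^{-1}\lambda})^*U(h_\lambda,h_{w^{-1}\lambda}))$, and the definition is extended multiplicatively to $P$. By part (2), these are the same operators as ours.

\begin{Def}
Let $A_\ext=\Pol(\G_q/\K_{\SSS,q})_\ext$ be the $^*$-algebra of operators on $V_\SSS$ generated by $\theta(A)$ and the $k_\lambda$, $\lambda\in P$. It contains the elements
\[
x_r^+=(q_r^{-1}-q_r)^{-1}\,\theta(p_{\omega_r}\lhd E_r)\,k_{4\omega_r-\alpha_r},\qquad x_r^-=(x_r^+)^*.
\]
\end{Def}

Since $x_r^\pm$ has weight $\pm\alpha_r$, there is a unital $^*$-homomorphism $\psi\colon\tilde U\to A_\ext$ sending $L_\omega,E_r,F_r$ to $k_\omega,x_r^+,x_r^-$. The corresponding adjoint action is given by $b\ad L_\omega=k_{-\omega}bk_\omega$ and
\begin{equation}\label{EqAct}
b\ad E_r=k_{\alpha_r}bx_r^+-q_rx_r^+bk_{\alpha_r},\qquad b\ad F_r=k_{\alpha_r}bx_r^--q_r^{-1}x_r^-bk_{\alpha_r}.
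\end{equation}

\begin{Lem}\label{LemInner}
We have $\theta(a\lhd y)=\theta(a)\ad y$ for all $a\in A$ and $y\in\tilde U$.
\end{Lem}

\begin{proof}
We may assume that $a\in A_\gamma$ and that $y$ is a generator. For $y=L_\omega$ both sides equal $q^{-(\omega,\gamma)/2}\theta(a)$. The case $y=F_r$ follows from the case $y=E_r$ by taking adjoints.

Write $p=p_{\omega_r}$, $c=q^{(\alpha_r,\gamma)/2}$ and $d=q^{2(\omega_r,\gamma)}$. Acting with $E_r$ on the identity $ap=d\,pa$, we get
\[
(a\lhd E_r)p+c\,a(p\lhd E_r)=dc^{-1}(p\lhd E_r)a+d\,p(a\lhd E_r).
\]
The last term is $q_r^{-2}(a\lhd E_r)p$, again by Proposition~\ref{PropK}(1). Hence
\[
(q_r^{-2}-1)(a\lhd E_r)p=c\,a(p\lhd E_r)-dc^{-1}(p\lhd E_r)a.
\]
Apply $\theta$ and multiply on the right by $q_r(q_r^{-1}-q_r)^{-1}k_{4\omega_r}$. The result is
\begin{align*}
\theta(a\lhd E_r)&=q_rc\,\theta(a)x_r^+k_{\alpha_r}-q_rdc^{-1}x_r^+k_{\alpha_r-4\omega_r}\theta(a)k_{4\omega_r}\\
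&=k_{\alpha_r}\theta(a)x_r^+-q_rx_r^+\theta(a)k_{\alpha_r}.\qedhere
\end{align*}
\end{proof}

The following known fact is now immediate.

\begin{Cor}
The representation $\theta$ is faithful on $A$.
\end{Cor}

\begin{proof}
By the lemma, the kernel is a $U_q(\g)$-submodule of $A$. If it were nonzero, then by \eqref{EqPW} it would contain all $U(\xi,\eta)$, $\xi\in V$, for some $V$ and some unit vector $\eta\in\Inv_\SSS(V)$. Being an ideal, it would contain $\sum_jU(\xi_j,\eta)^*U(\xi_j,\eta)=1$, where $(\xi_j)$ is an orthonormal basis of $V$.
\end{proof}

We henceforth regard $A$ as a subalgebra of $A_\ext$, so that $p_\lambda=k_{-4\lambda}$.

\subsection{The degenerate enveloping algebra}

Let $\bar\SSS=-w_0\SSS$. Put $\varepsilon_r=1$ for $\alpha_r\in\bar\SSS$, and $\varepsilon_r=0$ otherwise.

\begin{Def}
The $^*$-algebra $U_q(\g;\SSS)$ is the quotient of $\tilde U$ by the ideal generated by the elements \eqref{EqRel} and $C_r(\varepsilon_r)$, $r\in I$.
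\end{Def}

As $y$ runs over these defining relations, the element $y'$ in \eqref{EqPrim} runs over the defining relations of $U_q(\g)$. So \eqref{EqKey}, applied to the quotient map, shows that the adjoint action of $\tilde U$ on $U_q(\g;\SSS)$ factors through $U_q(\g)$. This is the action considered in \cite{DeC,DN}. We write $U_q(\g;\SSS)_\fin$ for the subalgebra of elements that generate finite dimensional submodules.

\begin{Theorem}[De Commer--Neshveyev]\label{TheoMain}
The assignments $L_\omega\mapsto k_\omega$, $E_r\mapsto x_r^+$, $F_r\mapsto x_r^-$ define a surjective unital $^*$-homomorphism
\[
\Psi\colon U_q(\g;\SSS)\to\Pol(\G_q/\K_{\SSS,q})_\ext.
\]
Moreover,
\begin{enumerate}
\item[{\rm 1)}] there is a unique right action of $U_q(\g)$ on the algebra $\Pol(\G_q/\K_{\SSS,q})_\ext$ making $\Psi$ equivariant, and it extends the action on $\Pol(\G_q/\K_{\SSS,q})$;
\item[{\rm 2)}] $\Psi(U_q(\g;\SSS)_\fin)=\Pol(\G_q/\K_{\SSS,q})$.
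\end{enumerate}
\end{Theorem}

\subsection{Proof of the theorem}

We begin with the action of the generators on $v$.

\begin{Lem}\label{LemVac}
We have $x_r^+v=0$ and $\|x_r^-v\|^2=(1-\varepsilon_r)(q_r^{-1}-q_r)^{-1}$.
\end{Lem}

\begin{proof}
The first identity holds because $\alpha_r$ is not a weight of $V_\SSS$.

Suppose that $\varepsilon_r=1$, that is, $\bar\alpha_r\in\SSS$. Then $w^{-1}\alpha_r=-w_{\SSS,0}\bar\alpha_r$ is positive, so $\alpha_r$ is none of the $\beta_j$. Being simple, it is not a sum of them either. Thus $-\alpha_r$ is not a weight of $V_\SSS$, and $x_r^-v=0$.

Suppose that $\varepsilon_r=0$. We compute $\varphi(k_{-4\omega_r}\lhd E_rF_r)$ in two ways. Since $k_{-4\omega_r}\lhd E_r=(q_r^{-1}-q_r)x_r^+k_{\alpha_r-4\omega_r}$, Lemma~\ref{LemInner} and \eqref{EqAct} give
\[
\varphi(k_{-4\omega_r}\lhd E_rF_r)=(q_r^{-1}-q_r)\,\varphi(x_r^+k_{\alpha_r-4\omega_r}x_r^-)=q_r(q_r^{-1}-q_r)\|x_r^-v\|^2.
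\]
Next, put $z=U(h_{\omega_r},\ell_{\omega_r})$ and $z_1=z\lhd E_r=U(F_rh_{\omega_r},\ell_{\omega_r})$. By \eqref{EqLine}, the line $\C\ell_{\omega_r}=\C h_{w^{-1}\omega_r}$ is a $U_q(\kk_\SSS)$-module. Hence $z^*z\in A$, and $z^*z=k_{-4\omega_r}$ by Proposition~\ref{PropK}(2). We have $z\lhd F_r=0$ and $z_1\lhd F_r=z$. By \eqref{EqLeib} we get $z^*\lhd E_r=0$ and $z^*\lhd F_r=-q_r^{-1}z_1^*$, and then
\[
(z^*z)\lhd E_rF_r=q_r^{1/2}(z^*z_1)\lhd F_r=q_rz^*z-q_r^{-1}z_1^*z_1.
\]
The operator $\theta(z_1)$ has weight $\alpha_r$, so it kills $v$. Therefore $\varphi(k_{-4\omega_r}\lhd E_rF_r)=q_r$, and comparing the two values proves the claim.
\end{proof}

All the relations can now be checked at once.

\begin{Prop}\label{PropHom}
The map $\psi$ factors through a unital $^*$-homomorphism $\Psi\colon U_q(\g;\SSS)\to A_\ext$.
\end{Prop}

\begin{proof}
Let $y$ be a defining relation of $U_q(\g;\SSS)$, with $y'$ and $\beta$ as in \eqref{EqPrim}. Since $y'$ vanishes in $U_q(\g)$, Lemma~\ref{LemInner} gives $a\ad y'=0$ for all $a\in A$. By \eqref{EqKey}, the homogeneous operator $\psi(y)k_{-\beta}$ commutes with $A$. By Lemma~\ref{LemSchur}, it is the scalar $\varphi(\psi(y))$. This scalar is zero for the elements \eqref{EqRel}, which have nonzero weight. For $y=C_r(\varepsilon_r)$ it equals
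\[
\|x_r^-v\|^2-\|x_r^+v\|^2-\frac{\varepsilon_r-1}{q_r-q_r^{-1}},
\]
which is zero by Lemma~\ref{LemVac}.
\end{proof}

To find the image of $\Psi$, we draw three consequences from Lemma~\ref{LemTensor}.

\begin{Lem}\label{LemGen}
The following statements hold.
\begin{enumerate}
\item[{\rm 1)}] The right $U_q(\g)$-module $A$ is generated by the $k_{-4\lambda}$, $\lambda\in P^+$.
\item[{\rm 2)}] For every type I module $V$, we have $\dim\Inv_{\bar\SSS}(V)=\dim\Inv_\SSS(V)$.
\item[{\rm 3)}] For every $\lambda\in P^+$, we have $L_{-4\lambda}\in U_q(\g;\SSS)_\fin$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $n=\dim V$, so that all $E_r^n$ and $F_r^n$ vanish on $V$. Take
\[
\lambda=n\sum_{\alpha_r\notin\bar\SSS}\omega_r,\qquad\text{so that}\qquad\bar\lambda=n\sum_{\alpha_r\notin\SSS}\omega_r.
\]
Apply Lemma~\ref{LemTensor}, with $\mu=\lambda$ and with $\mu=\bar\lambda$, to the vectors $u=h_\lambda\otimes\ell_{\bar\lambda}$ and $u'=\ell_\lambda\otimes h_{\bar\lambda}$. It shows that evaluation at $u$ and at $u'$ gives isomorphisms
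\[
\Inv_{\bar\SSS}(V)\;\cong\;\Hom_{U_q(\g)}(V_\lambda\otimes V_{\bar\lambda},V)\;\cong\;\Inv_\SSS(V).
\]
This proves (2).

Given $\xi\in V$ and $\eta\in\Inv_\SSS(V)$, write $\eta=Tu'$ with $T$ an intertwiner. As $u$ is cyclic, $T^*\xi=y^*u$ for some $y\in U_q(\g)$. Then
\[
U(\xi,\eta)=U(T^*\xi,u')=U(u,u')\lhd y.
\]
By \eqref{EqLine} and \eqref{EqStar}, $U(u,u')$ is a multiple of $p_\lambda=k_{-4\lambda}$. This proves (1).

Finally, let $\lambda\in P^+$ be arbitrary and $n_r=(\lambda,\alpha_r^\vee)$. Moving the Cartan elements to the right, we find that
\[
(X^mL_{m\alpha_r-4\lambda})\ad X=q_r^{\pm1}\big(q_r^{\pm2(m-n_r)}-1\big)X^{m+1}L_{(m+1)\alpha_r-4\lambda},
\]
with the upper signs for $X=E_r$ and the lower signs for $X=F_r$. So $L_{-4\lambda}$ is killed by $E_r^{n_r+1}$ and $F_r^{n_r+1}$, as well as by the $L_\omega-1$. If we use the antipode to pass to a left action, the module it generates is therefore a quotient of $V_\lambda\otimes V_{\bar\lambda}$. This proves (3).
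\end{proof}

By construction, $\Psi$ intertwines the adjoint actions of $\tilde U$. Hence Lemma~\ref{LemInner} gives $\Psi(L_{-4\lambda}\ad y)=k_{-4\lambda}\lhd y$ for $\lambda\in P^+$, and parts (1) and (3) above yield
\begin{equation}\label{EqIncl}
A\subseteq\Psi(U_q(\g;\SSS)_\fin).
\end{equation}
The image of $\Psi$ also contains all $k_\lambda$, so $\Psi$ is surjective. It follows that the action $\ad$ on $A_\ext$ factors through $U_q(\g)$, and that it is the only action for which $\Psi$ is equivariant. By Lemma~\ref{LemInner} it extends the action on $A$. This establishes Theorem~\ref{TheoMain}(1), and it only remains to reverse the inclusion \eqref{EqIncl}.

\begin{Prop}\label{PropFin}
Every finite dimensional $U_q(\g)$-submodule of $A_\ext$ is contained in $A$.
\end{Prop}

\begin{proof}
We first show that a submodule $M\subseteq A_\ext$ with $\varphi(M)=0$ is zero. By Lemma~\ref{LemSchur} and surjectivity of $\Psi$, we have $V_\SSS=\Psi(U_q(\g;\SSS))v$. Since $x_r^+v=0$, the commutation relations imply that $V_\SSS$ is spanned by the vectors $x_{r_1}^-\cdots x_{r_n}^-v$, $n\ge0$. By \eqref{EqAct} we have $(b\ad E_r)v=-q_rx_r^+bv$, so the space $Mv$ is invariant under all $x_r^+$. It is orthogonal to $v$, hence to all of the spanning vectors, and so $Mv=0$. Now \eqref{EqAd} gives $b\,\psi(y)v=0$ for all $b\in M$ and $y\in\tilde U$. Thus $M=0$.

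Let $V$ be a type I module and $f\colon V^*\to A_\ext$ a module map. The functional $\varphi\circ f$ is evaluation at a vector $\eta_f\in V$. By the previous paragraph, the linear map $f\mapsto\eta_f$ is injective. For $\alpha_r\in\bar\SSS$ we have $x_r^\pm v=0$ by Lemma~\ref{LemVac}. So for such $r$, and all $\omega\in P$ and $b\in A_\ext$,
\[
\varphi(b\ad E_r)=\varphi(b\ad F_r)=0,\qquad\varphi(b\ad L_\omega)=\varphi(b).
\]
Hence $\eta_f\in\Inv_{\bar\SSS}(V)$. By Lemma~\ref{LemGen}(2) and \eqref{EqPW}, we obtain
\[
\dim\Hom_{U_q(\g)}(V^*,A_\ext)\le\dim\Inv_{\bar\SSS}(V)=\dim\Hom_{U_q(\g)}(V^*,A).
\]
Therefore every module map $V^*\to A_\ext$ takes values in $A$. Since $A_\ext$ is spanned by homogeneous operators, each of its finite dimensional submodules is isomorphic to $V^*$ for some $V$ of type I.
\end{proof}

Being equivariant, $\Psi$ maps finite dimensional submodules to finite dimensional submodules. So $\Psi(U_q(\g;\SSS)_\fin)\subseteq A$ by Proposition~\ref{PropFin}. Together with \eqref{EqIncl} this gives part (2), and Theorem~\ref{TheoMain} is proved.

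\end{document}
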